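\documentclass[12pt]{amsart}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\weil}{\mathbf{Weil}}
\newcommand{\peil}{\mathbf{Weil}_1}
\newcommand{\set}{\mathbf{Set}}
\newcommand{\cm}{\mathcal M}
\newcommand{\cs}{\mathcal S}
\newcommand{\ck}{\mathcal K}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\bn}{\mathbb N}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ra}{\rightarrow}
\newcommand{\pt}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\spec}{Spec}
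\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\aug}{aug}

\title[No finite extension of tangent structure captures SDG]{No Finite Extension of Tangent Structure Captures Synthetic Differential Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

Tangent structure and Synthetic Differential Geometry (SDG) can both be described through Weil algebras. The first uses a few algebras built from the dual numbers, and the second uses all of them. One might hope that finitely many further axioms would close the gap.

We show that they cannot. For each $N$ we exhibit a tangent category, inside a well-adapted model, which satisfies the full Kock--Lawvere axiom and is microlinear for all graded Weil algebras and all Weil algebras of height at most $N$. It has no faithful tangent functor into the microlinear objects of any model of SDG.

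It follows that embeddability in SDG is not finitely axiomatisable. We also show that no proper class of rational Weil algebras, closed under tensor products and finite limits, can take the place of them all.

\tableofcontents

\section{Introduction}

Tangent structure, introduced by Rosick\'y \cite{rosi} and generalised by Cockett and Cruttwell \cite{cocr}, describes the tangent bundle by a functor $T$ and five natural transformations. Synthetic differential geometry \cite{kock,more} starts instead from a line $R$ with nilpotent elements. Its spaces are the \textit{microlinear} objects, on which finite limits of Weil algebras give limits of spaces of infinitesimal figures.

Leung \cite{leung} set out to make the relationship between the two precise. He proved that a tangent structure is an action of a certain category $\peil$ of Weil algebras, preserving certain limits. Microlinear objects carry such an action of \textit{all} Weil algebras. Garner \cite{garner} used Leung's theorem to embed every small tangent category in a representable one. He also raised the question of embedding it in the microlinear objects of a well-adapted model, and suspected that this is too much to ask. We know of no published answer.

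A single counterexample would not end the matter, since it might only reveal an overlooked axiom. One could add the higher jet functors, or ask for more limits to be preserved. The real question is whether some finite repair of the definition gives exactly the tangent categories that live inside SDG.

We shall show that no repair does. \textbf{Theorem \ref{bigtheorem}} says that the following are not enough, even together, to guarantee a faithful tangent functor into any model of SDG:
\begin{itemize}
\item all limits and exponentials;
\item a line satisfying the Kock--Lawvere axiom for every Weil algebra;
\item microlinearity for all graded Weil algebras, hence for jets of every order;
\item microlinearity for all Weil algebras up to any fixed height.
\end{itemize}
In particular, Garner's question has a negative answer. \textbf{Theorem \ref{finite}} deduces that no finite set of first-order axioms characterises the embeddable tangent categories, whether or not the embedding is required to be full. This is an analogue of Mal'cev's theorem \cite{malcev} on embedding semigroups in groups.

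The idea is as follows. There are Weil algebras containing a non-zero element $f$ whose derivatives of orders $1$ to $N$ all vanish. The quotient of the line by the values of $f$ satisfies every microlinearity condition listed above. In SDG, however, one can divide a tangent vector by a nilpotent element. Starting from iterated tangent vectors alone, this produces a point at which $f$ cannot be discarded.

We begin by recalling tangent structure, then construct the element $f$, and then establish the division rule. Our last observation, \textbf{Theorem \ref{universal}}, is that the same argument applies to every proper class of rational Weil algebras closed under tensor products and finite limits.

\section{Tangent Structure}

\subsection{The category $\peil$}

Let $W=\bn[\epsilon]/\epsilon^2$ and $W^n=\bn[\epsilon_1,\dots,\epsilon_n]/(\epsilon_i\epsilon_j\mid i\le j)$. As in \cite{garner}, $\peil$ has as objects the finite tensor products of the $W^n$, and as maps the rig homomorphisms. We write $nW$ for the $n$-fold tensor power of $W$.

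The \textit{tangent limits} of $\peil$ are the pullbacks
\[
B\otimes W^{m+n}=(B\otimes W^m)\times_B(B\otimes W^n)
\]
and the equalisers obtained by tensoring $W^2\ra 2W\rightrightarrows W$, the universality of the vertical lift, with an object $B$. The following may be taken as the definition of tangent structure.

\begin{theorem}[Leung \cite{leung}]
Up to isomorphism, tangent structures on a category $\cm$ correspond to strong monoidal functors $\peil\ra\End(\cm)$, $A\mapsto T^A$, which send tangent limits to pointwise limits. The tangent functor is $T=T^W$.
\end{theorem}

\subsection{Maps of tangent categories}

A \textit{tangent functor} $H\colon\cm\ra\cs$ between tangent categories preserves the tangent limits, and comes with an isomorphism $HT\cong TH$ compatible with the five structure maps. It need not preserve any other limit, not even a terminal object.

\begin{theorem}[Garner {\cite[\S 3]{garner}}]\label{actegory}
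Tangent functors are the same as functors $H$ equipped with natural isomorphisms $HT^A\cong T^AH$ which are also natural in $A\in\peil$ and are compatible with the tensor product and its unit.
\end{theorem}

\section{Weil Algebras}

\subsection{Definition and basic concepts}

Throughout, $k$ is $\bq$ or $\br$. A \textit{Weil algebra} is a finite dimensional commutative local $k$-algebra $B$ with residue field $k$. It has maximal ideal $\fm_B$ and augmentation $\aug\colon B\ra k$. Weil algebras and $k$-algebra maps form a category $\weil_k$. Its finite connected limits are computed on underlying vector spaces, and its products are pullbacks over $k$.

We regard the objects of $\peil$ as Weil algebras by extending scalars, and we regard $S$ as the subalgebra $S\otimes 1$ of $S\otimes B$.

We say that $B$ has \textit{height at most $N$} if $\fm_B^{N+1}=0$. We say that $B$ is \textit{graded} if it admits an $\bn$-grading whose degree zero part is $k$. The objects of $\peil$ are graded, as are all the jet algebras $k[x_1,\dots,x_m]/(x_1,\dots,x_m)^{r+1}$.

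\subsection{Fragments}

\begin{definition}
A \textit{fragment} is a full subcategory $\ck$ of $\weil_k$ which contains $W$ and is closed under isomorphisms, tensor products, finite products and subalgebras. For $N\ge1$, let $\ck_N$ be the smallest fragment containing all graded Weil algebras and all Weil algebras of height at most $N$.
\end{definition}

A fragment contains the objects of $\peil$ and is closed under finite connected limits.

\begin{definition}
A \textit{$\ck$-structure} on a category $\cs$ is a strong monoidal functor $\ck\ra\End(\cs)$, $A\mapsto T^A$, which sends finite connected limits to pointwise limits. A \textit{Weil structure} is a $\weil_\bq$-structure.
\end{definition}

By restriction to $\peil$, a $\ck$-structure determines a tangent structure. Actions of all Weil algebras have been studied by Nishimura \cite{nish} and Bertram \cite{bert}.

\subsection{Constant elements}

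\begin{definition}
A \textit{marked algebra} consists of a rational Weil algebra $A=\bq[x_1,\dots,x_m]/J$, with $J\subseteq(x_1,\dots,x_m)$, and a polynomial $f\notin J$ with integer coefficients and no constant term. A \textit{point} of $A$ in an algebra $S$ is a tuple $x\in S^m$ on which $J$ vanishes.

Let $\ck\subseteq\cd$ be fragments. We say that $f$ is \textit{constant along $\ck$ over $\cd$} if $f(x)\in S$ whenever $S\in\cd$, $B\in\ck$ and $x$ is a point of $A$ in $S\otimes B$.
\end{definition}

Write $x_0$ for the image of $x$ under $S\otimes\aug$. This is a point of $A$ in $S$, and the condition $f(x)\in S$ is equivalent to $f(x)=f(x_0)$.

\begin{proposition}\label{proper}
Let $\ck\neq\weil_\bq$ be a fragment over $\bq$. Then there is a marked algebra $(A,f)$ with $f$ constant along $\ck$ over $\ck$.
\end{proposition}

\begin{proof}
Choose $A\notin\ck$. Suppose that the kernels of the maps from $A$ to objects of $\ck$ had zero intersection. Then finitely many of them would have zero intersection, so $A$ would embed in a finite product of objects of $\ck$, and would lie in $\ck$.

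Hence some non-zero element of $A$ is killed by all these maps, among them the augmentation. A non-zero multiple of it is represented by an integer polynomial $f$. For $S,B\in\ck$ we have $S\otimes B\in\ck$, so $f(x)=0$ at every point $x$ in $S\otimes B$.
\end{proof}

For $\ck_N$ we can do better, and allow every $S$.

\begin{proposition}\label{flat}
For each $N\ge1$ there is a marked algebra $(A,f)$ in two variables such that $J$ contains all partial derivatives of $f$ of orders $1,\dots,N$.
\end{proposition}

\begin{proof}
The indices $i,j$ will range over $2N+1,\dots,4N+1$. Put
\[
\alpha_j=(N+1)j,\qquad \beta_j=(N+1)j(4N+2-j),\qquad f=\sum_j x_1^{\alpha_j}x_2^{\beta_j}.
\]
All the exponents exceed $N$. As $j$ increases by one, $\alpha_j$ increases by $N+1$ and $\beta_j$ decreases by at least $N+1$. Let $K$ be the largest exponent. Let $J$ be generated by $x_1^{K+1}$, $x_2^{K+1}$ and the derivatives $\partial_1^\mu\partial_2^\nu f$ with $1\le\mu+\nu\le N$. We must show that $f\notin J$.

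There are $2N+1$ indices, so Lagrange interpolation gives rationals $\lambda_j$ with $\sum_j\lambda_jg(j)=g(0)$ for every polynomial $g$ of degree at most $2N$. Put
\[
a=\sum_i\lambda_i\,x_1^{K-\alpha_i}x_2^{K-\beta_i}.
\]
Let $0\le\mu+\nu\le N$, and work modulo $(x_1^{K+1},x_2^{K+1})$. The $(i,j)$ term of $a\cdot\partial_1^\mu\partial_2^\nu f$ is a multiple of
\[
x_1^{K+\alpha_j-\alpha_i-\mu}\,x_2^{K+\beta_j-\beta_i-\nu}.
\]
If $j>i$ the first exponent exceeds $K$, and if $j<i$ the second does. Hence, writing $(\alpha)_\mu$ for the falling factorial,
\[
a\cdot\partial_1^\mu\partial_2^\nu f=\Big(\sum_j\lambda_j(\alpha_j)_\mu(\beta_j)_\nu\Big)x_1^{K-\mu}x_2^{K-\nu}.
\]
Now $(\alpha_j)_\mu(\beta_j)_\nu$ is a polynomial in $j$ of degree $\mu+2\nu\le2N$. Its value at $j=0$ is $1$ if $\mu=\nu=0$, and is $0$ otherwise. So $aJ=0$, while $af=x_1^Kx_2^K\neq0$.
\end{proof}

\begin{example}
For $N=1$ we have $K=18$ and
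\[
f=x_1^6x_2^{18}+x_1^8x_2^{16}+x_1^{10}x_2^{10},\qquad a=10x_1^{12}-15x_1^{10}x_2^2+6x_1^8x_2^8.
\]
\end{example}

\begin{proposition}\label{constant}
The element $f$ of Proposition \ref{flat} is constant along $\ck_N$ over $\weil_k$.
\end{proposition}

\begin{proof}
Call $B$ \textit{good} if $f(x)=f(x_0)$ for every Weil algebra $S$ and every point $x$ of $A$ in $S\otimes B$.
\begin{itemize}
\item Suppose $B$ has height at most $N$. Then $x-x_0$ has coordinates in the ideal $S\otimes\fm_B$, whose $(N+1)$st power is zero. Taylor's formula at the point $x_0$ gives $f(x)=f(x_0)$.
\item Suppose $B$ is graded. Let $\partial$ be the $S$-linear derivation of $S\otimes B$ that multiplies $S\otimes B_n$ by $n$. Its kernel is $S$, and $\partial(f(x))=\sum_i(\partial_if)(x)\,\partial(x_i)=0$.
\item Suppose $B$ and $B'$ are good. Then so is $B\otimes B'$: use the goodness of $B'$ with $S\otimes B$ in place of $S$, and then the goodness of $B$.
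\item Subalgebras of good algebras are good. So are products, since the two projections of $S\otimes(B\times B')$ are jointly injective.
\end{itemize}
Thus the good algebras form a fragment containing $\ck_N$.
\end{proof}

\begin{remark}
The phenomenon for $N=1$, a non-zero nilpotent with zero differential, is known. It is related to Reiffen's counterexample to the holomorphic Poincar\'e lemma \cite{reif}, and it drives Gabber's example in \cite[\S2]{musm}.

Differentiating in $t$ shows that such an element is killed by every arc $A\ra S[[t]]$ centred at the closed point. This is at variance with the triviality of arc closures asserted in \cite[Theorem 1.1]{mall}. The verification above is direct, and we make no use of that theorem.
\end{remark}

\section{Microlinearity}

\subsection{The axioms of SDG}

Let $\ce$ be a cartesian closed category with finite limits and a commutative $k$-algebra object $R$. For a Weil algebra $A=k[x_1,\dots,x_m]/J$, let $\spec A\subseteq R^m$ be the zero set of $J$. This construction is contravariant in $A$ and sends tensor products to products. Put $D=\spec W$.

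The \textit{Kock--Lawvere axiom} for $A$ says that the canonical map $R\otimes A\ra R^{\spec A}$ is invertible. An object $Y$ \textit{perceives} a finite connected limit cone of Weil algebras if $Y^{\spec(-)}$ sends it to a limit cone. It is \textit{microlinear} if it perceives all of them \cite[Chapter V]{more}.

The objects perceiving any given class of cones are closed under limits, and under exponentiation by arbitrary objects. If the Kock--Lawvere axioms hold, then $R$ is microlinear.

\begin{definition}
An \textit{SDG category} is a pair $(\ce,R)$ as above in which all the Kock--Lawvere axioms hold and every object is microlinear.
\end{definition}

The microlinear objects of any topos satisfying the Kock--Lawvere axioms form an SDG category. Every SDG category has a Weil structure, with $T^A=(-)^{\spec(A\otimes_\bq k)}$.

\subsection{Two consequences of microlinearity}\label{two}

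In this subsection, $\Phi\colon\weil_\bq\ra\set$ is a functor preserving finite connected limits. We write $\gamma\xi$ for $\Phi(\gamma)(\xi)$.

\begin{nota}
Let $C=nW$ and $b\in C$. We write $s_b\colon C\otimes W\ra C\otimes W$ for the map that fixes $C$ and sends $\epsilon$ to $b\epsilon$.
\end{nota}

In $C$, and in any algebra $\bq[x_1,\dots,x_m]/(x_1^{K+1},\dots,x_m^{K+1})$, the coefficient of the top monomial in a product is a non-degenerate pairing. Hence every ideal $\mathfrak a$ of such an algebra satisfies $\ann(\ann\mathfrak a)=\mathfrak a$.

\begin{proposition}[Division]\label{division}
Let $0\neq a\in C=nW$, put $I=\ann(a)$, and let $\rho\colon C\ra\bar C=C/I$ be the quotient map. Suppose that $\xi\in\Phi(C\otimes W)$ satisfies $s_b\xi=s_0\xi$ for all $b$ in a basis of $I$. Then there is an element
\[
\xi/a\in\Phi(\bar C\otimes W),
\]
defined naturally in $\Phi$, such that $(s_a\theta)/a=(\rho\otimes W)\theta$ for all $\theta\in\Phi(C\otimes W)$.
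\end{proposition}

\begin{proof}
The joint equaliser of $s_0$ and the $s_b$ is the subalgebra
\[
Q=C\oplus\ann(I)\epsilon=C\oplus aC\epsilon .
\]
So $\xi$ is the image of a unique $\xi'\in\Phi(Q)$. The formula
\[
\pi(c+ac'\epsilon)=\rho(c)+\rho(c')\epsilon
\]
defines an algebra map $\pi\colon Q\ra\bar C\otimes W$, because $ac'=0$ exactly when $\rho(c')=0$. Put $\xi/a=\pi\xi'$.

The map $s_a$ factors through a map $\sigma\colon C\otimes W\ra Q$, and $\pi\sigma=\rho\otimes W$. If $\xi=s_a\theta$, then $\xi'=\sigma\theta$ by uniqueness, and the last claim follows.
\end{proof}

The second consequence is a standard argument from deformation theory \cite{schl}.

\begin{proposition}[Separation]\label{separation}
Let $\tau\in\Phi(P)$. If $\gamma\mapsto\gamma\tau$ is injective on maps $P\ra W$, then it is injective on maps $P\ra B$ for every Weil algebra $B$.
\end{proposition}

\begin{proof}
Suppose that $\gamma\neq\gamma'$ and $\gamma\tau=\gamma'\tau$. Divide $B$ by an ideal that is maximal among those modulo which $\gamma$ and $\gamma'$ differ. We may then assume that they agree modulo every non-zero ideal. As $B\neq\bq$, there is a non-zero $z\in\fm_B$ with $z\fm_B=0$, and $\gamma,\gamma'$ agree modulo $z$.

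Let $B'=B\times_{B/z}B$, and consider the maps $(\gamma,\gamma')$ and $(\gamma,\gamma)$ from $P$ to $B'$. They have the same effect on $\tau$, since $\Phi$ preserves this pullback. Composing them with the algebra map
\[
B'\ra W,\qquad (b,\,b+cz)\mapsto\aug(b)+c\epsilon\qquad(c\in\bq)
\]
gives two distinct maps $P\ra W$ with the same effect on $\tau$. This is a contradiction.
\end{proof}

\subsection{Partially microlinear objects}

\begin{definition}
For fragments $\ck\subseteq\cd$, let $\cm(\cd,\ck)$ be the full subcategory of $[\cd,\set]$ on those $Y$ for which $Y(S\otimes-)\colon\ck\ra\set$ preserves finite connected limits for every $S\in\cd$.
\end{definition}

This subcategory is closed under limits and contains the line $R$, given by $R(S)=S$. It has a $\ck$-structure, given by $T^BY=Y(-\otimes B)$.

The topos $[\weil_k,\set]$ has $\spec A=\weil_k(A,-)$ and $Y^{\spec A}=Y(-\otimes A)$, so it satisfies all the Kock--Lawvere axioms. Its subcategory $\cm(\weil_k,\ck)$ consists of the objects perceiving all finite connected limit cones in $\ck$.

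\section{The obstruction to embedding}

\begin{theorem}\label{obstruction}
Let $\ck\subseteq\cd$ be fragments, and let $(A,f)$ be a marked algebra with $f$ constant along $\ck$ over $\cd$. Then $\cm(\cd,\ck)$ has an object $L$ with the following property.

Let $\cm$ be any full subcategory of $\cm(\cd,\ck)$ that contains $R$ and $L$ and is closed under $T$ and finite limits. Then there is no faithful tangent functor from $\cm$ to a category with a Weil structure.
\end{theorem}

The proof occupies this section, and is divided into five steps.

\subsection{Step 1: An equation in $\cm$}

For $S\in\cd$, let $\Gamma(S)\subseteq S$ be the $k$-linear span of the elements $f(x)$, where $x$ runs over the points of $A$ in $S$. Define
\[
L(S)=S/\Gamma(S),
\]
and let $q\colon R\ra L$ be the quotient map.

By hypothesis, $\Gamma(S\otimes B)=\Gamma(S)$ for $B\in\ck$. Therefore
\[
L(S\otimes B)=L(S)\oplus(S\otimes\fm_B),
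\]
naturally in $B\in\ck$. Both summands preserve finite connected limits in $B$, so $L$ lies in $\cm(\cd,\ck)$. The only point of $A$ in $k$ is $0$, so $\Gamma(k)=0$. In particular $L(W)=W$.

Next let $V=R^m\times R$, and define $\iota\colon X\hookrightarrow V$ by
\[
X(S)=\{(x,e)\in S^m\times S\mid e^2=0,\ \ e\,r(x)=0\text{ for all }r\in J\}.
\]
As $J$ is finitely generated, $X$ is a finite limit of copies of $R$, and so lies in $\cm$.

An element of $(TV)(S)$ has the form $(x+\dot x\epsilon,\ e+\dot e\epsilon)$. Define $G\colon TV\ra R$ by sending this element to $f(x)$ if $\dot e$ is invertible, and to $0$ otherwise. This is natural in $S$, because maps of Weil algebras preserve and reflect invertibility. Let $O\colon TV\ra R$ be constant at $0$. We claim that
\begin{equation}\label{key}
q\circ G\circ T\iota=q\circ O\circ T\iota\colon\ TX\ra L .
\end{equation}

We need only consider elements of $(TX)(S)$ with $\dot e$ invertible. The equation $(e+\dot e\epsilon)^2=0$ gives $2e\dot e=0$, so $e=0$. The remaining equations then give $\dot e\,r(x)=0$, and hence $r(x)=0$, for all $r\in J$. So $x$ is a point of $A$, and $f(x)\in\Gamma(S)$. This proves (\ref{key}).

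\subsection{Step 2: Detecting $f$ on an iterated tangent vector}

Choose $K$ such that $J$ contains every $x_i^{K+1}$, and put
\[
E=\bq[x_1,\dots,x_m]/(x_1^{K+1},\dots,x_m^{K+1}).
\]
Since $f\notin J$, the double annihilator property gives an element $a\in E$ with $aJ=0$ and $af\neq0$. (This is the usual Matlis duality, which is used for a related purpose in \cite{mall}.) After scaling, we may assume that $a$ has integer coefficients.

Let $C=(mK)W$, with generators $d_{ij}$ for $1\le i\le m$ and $1\le j\le K$. The map
\[
E\ra C,\qquad x_i\mapsto\bar x_i=d_{i1}+\dots+d_{iK}
\]
is well defined. It is injective, since it sends distinct monomials to non-zero elements supported on disjoint sets of monomials. We write $a$ also for its image in $C$, and put $u=f(\bar x)$. Then $a$ and $u$ have integer coefficients, $u\in\fm_C$, and
\begin{equation}\label{detect}
a\,r(\bar x)=0\ \text{ for all }r\in J,\qquad\qquad au\neq0 .
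\end{equation}

\subsection{Step 3: Comparing old and new points}

Suppose, for a contradiction, that $\cs$ has a Weil structure and that $H\colon\cm\ra\cs$ is a faithful tangent functor. Let $1$ be the terminal object of $\cm$. For $Y\in\cm$ put
\begin{align*}
Y[B]&=\cm(1,T^BY)=Y(B\otimes_\bn k)&&(B\in\peil),\\
Y\pt B&=\cs(H1,T^BHY)&&(B\in\weil_\bq).
\end{align*}
The functor $Y\pt-$ preserves finite connected limits, so the results of \ref{two} apply to it. Every map $Y\ra Y'$ of $\cm$ induces a natural transformation $Y\pt-\ra Y'\pt-$.

By Theorem \ref{actegory} and the faithfulness of $H$, we have:
\begin{itemize}
\item injections $Y[B]\hookrightarrow Y\pt B$, natural in $Y\in\cm$ and $B\in\peil$, which we treat as inclusions;
\item bijections $(TY)\pt B\cong Y\pt{B\otimes W}$, natural in $Y\in\cm$ and $B\in\weil_\bq$, which extend the identifications $(TY)[B]=Y[B\otimes W]$.
\end{itemize}

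So far the inclusions are known to be natural only for maps with coefficients in $\bn$. We shall also need some maps with negative coefficients. These act on the sets $Y[B]$ through the functor $Y$.

\begin{proposition}\label{signs}
The inclusions commute with
\begin{itemize}
\item[1)] the maps $s_b$, for $b\in nW$ with integer coefficients;
\item[2)] the maps $nW\ra n'W$ sending each generator to $0$ or to plus or minus a non-constant monomial.
\end{itemize}
\end{proposition}

\begin{proof}
Put $B=nW$. Both $Y[B\otimes W]\ra Y[B]$ and $Y\pt{B\otimes W}\ra Y\pt B$ are bundles of commutative monoids. Their addition and zero come from maps of $\peil$, so the inclusion preserves them.

The map $s_{b+b'}$ is the composite of $\epsilon\mapsto b\epsilon_1+b'\epsilon_2$ with the addition $B\otimes W^2\ra B\otimes W$. So in both bundles
\[
s_{b+b'}\xi=s_b\xi+s_{b'}\xi .
\]
Also $s_0\xi$ is zero, $s_1$ is the identity, and $s_bs_{b'}=s_{bb'}$. It follows that the fibres are $\bq$-vector spaces, with $c\in\bq$ acting as $s_c$.

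For 1), write $b=b'-b''$, where $b'$ and $b''$ have coefficients in $\bn$. Then $s_b\xi=s_{b'}\xi-s_{b''}\xi$ in both bundles, and $s_{b'}$ and $s_{b''}$ are maps of $\peil$.

For 2), such a map is a composite of sign changes of single generators and a map of $\peil$. Each sign change is conjugate to $s_{-1}$ by a permutation of the generators, and permutations are maps of $\peil$.
\end{proof}

\subsection{Step 4: Dividing by $a$}

Let $I=\ann_C(a)$ and $\rho\colon C\ra\bar C=C/I$. Choose a basis of $I$ with integer coefficients. Consider
\[
\xi=(\bar x,\,a\epsilon)\in X[C\otimes W],\qquad\theta=(\bar x,\,\epsilon)\in V[C\otimes W].
\]
The first of these does lie in $X$, by (\ref{detect}). We have $\iota\xi=s_a\theta$, and $s_b\xi=s_0\xi$ for each $b$ in our basis. By Proposition \ref{signs}, these equations also hold in $V\pt{C\otimes W}$ and $X\pt{C\otimes W}$.

Proposition \ref{division} now gives an element $\zeta=\xi/a$ of $X\pt{\bar C\otimes W}$, and by naturality
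\[
\iota\zeta=(s_a\theta)/a=(\rho\otimes W)\theta .
\]
Regard $\zeta$ as an element of $(TX)\pt{\bar C}$, and $\theta$ as an element of $(TV)[C]$. The last equation becomes $(T\iota)\zeta=\rho\theta$.

Apply both sides of (\ref{key}) to $\zeta$. Since maps of $\cm$ commute with $\rho$, we obtain $\rho(qG\theta)=\rho(qO\theta)$. The element $\theta$ has $\dot e=1$, so $G\theta=u$, while $O\theta=0$. Thus
\begin{equation}\label{collapse}
\rho(qu)=\rho(q0)\qquad\text{in }L\pt{\bar C}.
\end{equation}

\subsection{Step 5: Separating $u$ from $0$}

Write $u$ as a sum of $n\ge1$ signed monomials, with repetitions allowed. Let $d_1,\dots,d_n$ be the generators of $nW$, and let $P\subseteq nW$ be the joint equaliser of their permutations. Then $P=\bq[t]/t^{n+1}$, where $t=d_1+\dots+d_n$.

The element $d_1+\dots+d_n$ of $R[nW]$ is fixed by the permutations. It is therefore the image of a unique $\tau\in R\pt P$.

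Let $v\in n'W$ be a sum of at most $n$ signed non-constant monomials. The map $\gamma_v\colon P\ra n'W$ with $t\mapsto v$ is the restriction of a map of the type in Proposition \ref{signs}(2). Hence $\gamma_v\tau=v$ in $R\pt{n'W}$. In particular
\[
\gamma_u\tau=u\quad\text{and}\quad\gamma_0\tau=0\quad\text{in }R\pt C,\qquad\qquad\gamma_\epsilon\tau=\epsilon\quad\text{in }R\pt W.
\]

We now apply Proposition \ref{separation} to $q\tau\in L\pt P$. The maps $P\ra W$ are the $s_c\gamma_\epsilon$ for $c\in\bq$, and $s_c\gamma_\epsilon$ sends $q\tau$ to $s_c(q\epsilon)$. This is the scalar multiple $c\cdot q\epsilon$ in a fibre of $L\pt W$. The vector $q\epsilon$ is non-zero in $L[W]=L(W)=W$, and so it is non-zero in $L\pt W$. Its scalar multiples are therefore distinct, and the hypothesis of Proposition \ref{separation} holds.

By (\ref{collapse}), the maps $\rho\gamma_u$ and $\rho\gamma_0$ from $P$ to $\bar C$ have the same effect on $q\tau$. Hence they are equal. Evaluating them at $t$ gives $\rho(u)=0$, that is, $au=0$. This contradicts (\ref{detect}), and Theorem \ref{obstruction} is proved. \qed

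\section{Linking back to synthetic differential geometry}

\subsection{Bounded microlinearity is not enough}

Recall Dubuc's \textit{Cahiers topos}, a well-adapted model of SDG \cite{dubuc,kock}. It is the category of sheaves on the dual of the category of $C^\infty$-rings $C^\infty(U)\otimes B$, where $U$ is a manifold and $B$ is a real Weil algebra. The covers are induced by open covers of $U$.

\begin{theorem}\label{bigtheorem}
Let $\ce$ be either $[\weil_k,\set]$ or, for $k=\br$, the Cahiers topos. For $N\ge1$, let $\ce_N$ be the full subcategory of objects that perceive all finite connected limit cones in $\ck_N$. Then:
\begin{itemize}
\item[1)] $\ce_N$ is closed under limits and exponentials, contains all the microlinear objects, satisfies all the Kock--Lawvere axioms, and is a tangent category with $T=(-)^D$;
\item[2)] there is no faithful tangent functor from $\ce_N$ to any category with a Weil structure. In particular, there is none into the microlinear objects of any model of SDG.
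\end{itemize}
\end{theorem}

\begin{proof}
Part 1) follows from the closure properties noted in Section 4, since $\ck_N$ contains the tangent limits.

For $\ce=[\weil_k,\set]$ we have $\ce_N=\cm(\weil_k,\ck_N)$. Part 2) is then Theorem \ref{obstruction}, applied to the marked algebra of Propositions \ref{flat} and \ref{constant}.

Now let $\ce$ be the Cahiers topos. The real Weil algebras form a full subcategory of the rings $C^\infty(U)\otimes B$, so there is a restriction functor $i^*\colon\ce\ra[\weil_\br,\set]$. It preserves finite limits and the line, and hence preserves each $\spec B$.

Any map from some $\spec B$ to an object of the site factors through a member of any given cover. So restriction turns covering sieves into maximal sieves, and right Kan extensions are sheaves. Right Kan extension therefore gives a fully faithful right adjoint $i_*$ to $i^*$.

As $i^*$ preserves products, the adjunction yields coherent natural isomorphisms
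\[
i_*(Y^{\spec B})\cong(i_*Y)^{\spec B}.
\]
Since $i_*$ also preserves limits, it restricts to a faithful tangent functor $\cm(\weil_\br,\ck_N)\ra\ce_N$. Part 2) for $\ce_N$ follows from the first case by composition.
\end{proof}

\subsection{No finite set of axioms is enough}

Consider the first-order language of categories, with symbols for chosen finite limits and exponentials and for a $k$-algebra $R$. Any first-order sentence about tangent structure, or about further functors $T^B$, can be read in this language by putting $T^B=(-)^{\spec B}$.

\begin{theorem}\label{finite}
Let $\phi$ be a first-order sentence that holds in every small SDG category. Then $\phi$ holds in some small cartesian closed tangent category which has finite limits and satisfies all the Kock--Lawvere axioms, but which has no faithful tangent functor into any category with a Weil structure.

Consequently, neither of the following classes of small tangent categories can be defined by adding finitely many first-order axioms to those of tangent structure:
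\begin{itemize}
\item those with a full and faithful tangent functor into the microlinear objects of a topos satisfying the Kock--Lawvere axioms;
\item those with a faithful such functor.
\end{itemize}
\end{theorem}

\begin{proof}
SDG categories are the models of a first-order theory. Besides the axioms for finite limits, exponentials and $R$, it has one Kock--Lawvere sentence for each Weil algebra. It also has one sentence for each finite connected limit cone, saying that every object perceives that cone.

By compactness, $\phi$ follows from finitely many of these axioms. The cones involved contain finitely many Weil algebras, so all of them have height at most some $N$. Let $\cm$ be a small full subcategory of $\cm(\weil_k,\ck_N)$ that contains $R$ and $L$ and is closed under finite limits and exponentials. It satisfies the chosen axioms, and so it satisfies $\phi$. By Theorem \ref{obstruction}, it has no faithful tangent functor into a category with a Weil structure.

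Now suppose that one of the two classes were defined by finitely many further axioms, with conjunction $\phi$. The Yoneda embedding preserves finite limits and exponentials. It therefore embeds any small SDG category fully in the microlinear objects of a presheaf topos satisfying the Kock--Lawvere axioms. So $\phi$ holds in every small SDG category. The category $\cm$ above then satisfies $\phi$ but lies in neither class, a contradiction.
\end{proof}

\subsection{The universality of $\weil_\bq$}

Leung's theorem suggests a different kind of repair, namely to replace $\peil$ by a larger category of Weil algebras, which need not be finitely generated. The only choice that works is the largest one.

\begin{theorem}\label{universal}
For a fragment $\ck$ over $\bq$, the following are equivalent:
\begin{itemize}
\item[1)] every small category with a $\ck$-structure has a faithful tangent functor into a category with a Weil structure;
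\item[2)] $\ck=\weil_\bq$.
\end{itemize}
\end{theorem}

\begin{proof}
If 2) holds, take the identity functor. If it fails, Proposition \ref{proper} lets us apply Theorem \ref{obstruction} with $\cd=\ck$. Take a small full subcategory of $\cm(\ck,\ck)$ that contains $R$ and is closed under finite limits and the functors $T^B$ for $B\in\ck$. It contains $L$, because here $\Gamma=0$ and $L=R$. It is thus a counterexample to 1).
\end{proof}

\begin{remark}
These results concern faithful functors, and hence arguments that start from hypotheses such as (\ref{key}). They make no claim about unconditional identities between the structure maps of a tangent category.
\end{remark}

\end{document}
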